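\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
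\newcommand{\lsm}{\lesssim}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[INLS with a white noise coefficient]{Global well-posedness for the inhomogeneous nonlinear Schr\"odinger equation with a white noise coefficient in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous nonlinear Schr\"odinger equation
$$i\partial_tu+\Delta u=\chi(x)\xi(x)|u|^{2k}u,\qquad x\in\R^2,$$
where $k\in\Z_{>0}$, $\xi$ is spatial white noise and $\chi$ is a smooth cut-off. The product on the right requires a renormalization. We prove that the renormalized equation is almost surely globally well-posed in $H^s$, for $s<1$ close to $1$, and that $H^1$ regularity is not propagated. The data, the power and the strength of the noise are arbitrary, although the coefficient is focusing on arbitrarily small scales. The local theory combines a normal form, local smoothing and a random operator estimate on thin annuli. Blow-up is excluded by proving that the renormalized energy is coercive. This rests on a comparison between the renormalization constant, the extreme values of white noise and a sharp Gagliardo--Nirenberg constant.
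\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{INLS}\tag{INLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=V(x)|u|^{2k}u,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
for $u:\R_t\times\R^2_x\to\mathbb C$ and $k\in\Z_{>0}$, with the coefficient
\begin{equation}\label{V}
V=\chi\xi,\qquad \chi=\chi_0^{\,8k+4},\qquad \chi_0\in C_c^\infty(\R^2;\R).
\end{equation}
Here $\xi$ is real white noise, the centered Gaussian distribution with covariance $\E\,\xi(x)\xi(y)=\delta_0(x-y)$. The cut-off $\chi$ may equal any positive constant on any given disc. For $k=1$, the equation models a beam in a medium whose Kerr coefficient is disordered in a bounded region. Almost surely $V\in H^\sigma$ for $\sigma<-1$, but $V$ is not a measure and has no sign.

Two basic questions about \eqref{INLS}, in any dimension $d$, are how singular $V$ may be and how much regularity the flow then carries. For $V=\pm|x|^{-b}$, the $H^1$ theory goes back to Genoud and Stuart \cite{GS}. The $H^s$ theory was developed by Guzm\'an \cite{Guz}, Aloui and Tayachi \cite{AT}, and Campos, Correia and Farah \cite{CCF}, and Inada \cite{Ina} treated general coefficients in Lorentz spaces. Our starting point is the recent work of Bai, Campos and Ning \cite{BCN}. For $d=1$ and $0<b<1$, they combined local smoothing with a normal form to prove local well-posedness in $H^{5/2-b-}$, and they showed that the flow map is not smooth at the endpoint. Thus the solution is two derivatives smoother than the coefficient. Related results for rough linear potentials are due to Bai, Lian and Wu \cite{BLW1,BLW2}. On the line, $V$ may also be a Dirac mass \cite{AdT} or a random measure \cite{HKV,HN}. In the plane, Ntekoume \cite{Nte} studied the homogenization of rapidly oscillating coefficients.

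In all these works the coefficient is a function or a measure, and the nonlinear term has a classical meaning. There is a natural limit to such a theory. If $V$ has regularity $\sigma$ and $u$ has regularity $\sigma+2$, the usual product rule requires $\sigma>-1$. Planar white noise lies just beyond this limit.

Two neighboring problems at this regularity are well understood. The first is the Schr\"odinger equation with the \emph{linear} term $\xi u$, studied by Debussche and Weber \cite{DW} and later in \cite{GUZ,TV,DLTV,MZ}. There the noise is absorbed into the fixed operator $-\Delta+\xi$ or removed by a fixed exponential factor. Neither is possible when it multiplies the nonlinearity. The second is the parabolic equation $\partial_tu=\Delta u+f(u)\xi$, solved locally by Hairer \cite{Hai} and by Gubinelli, Imkeller and Perkowski \cite{GIP} using Schauder estimates. It was solved globally for bounded $f$ in \cite{CFW,SZZ,ES}. For \eqref{INLS} there is no Schauder estimate and no maximum principle, and the nonlinearity is superlinear. We now describe, heuristically, the three difficulties that arise.

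The first is the divergence of the product. Put
\begin{equation}\label{fFg}
n=2k+1,\qquad f(z)=|z|^{2k}z,\qquad F(z)=\frac{|z|^{n+1}}{n+1},\qquad g(z)=Df(z)[f(z)]=n|z|^{4k}z,
\end{equation}
where $Df$ is the real differential. As in \cite{BCN}, the interaction of a high frequency of $V$ with low frequencies of $u$ is non-resonant, and a normal form in the sense of Shatah \cite{Sha} removes it. It contributes to $u$ a term close to $\chi f(u)\Delta^{-1}\xi$. Inserted into the equation, this term produces $\chi^2g(u)\,\xi\Delta^{-1}\xi$, and $\E[\xi\Delta^{-1}\xi]=-\infty$. We therefore use the counterterm of \cite{Hai,GIP}. Let $m$ be a real even Schwartz function with $m(0)=1$, fix $\lambda\in\R$, and set
\begin{equation}\label{lambda}
\xi_\eps=m(\eps D)\xi,\qquad
\lambda_\eps=\lambda+\frac1{(2\pi)^2}\int_{\R^2}\frac{m(\eps\eta)^2}{1+|\eta|^2}\dd\eta=\frac1{2\pi}\log\frac1\eps+O(1).
\end{equation}
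We understand \eqref{INLS} as the limit $\eps\to0$ of
\begin{equation}\label{INLSe}
i\partial_tu_\eps+\Delta u_\eps=\chi\xi_\eps f(u_\eps)+\lambda_\eps\chi^2g(u_\eps),\qquad u_\eps(0)=u_0 .
\end{equation}
The conserved energy of \eqref{INLSe} is
\begin{equation}\label{energy}
E_\eps(u)=\int_{\R^2}\frac12|\nabla u|^2+\chi\xi_\eps F(u)+\frac{\lambda_\eps}2\chi^2|f(u)|^2\dd x .
\end{equation}

The second difficulty is the resonant interaction of a wave of frequency $K$ with the frequencies $\lsm K$ of the noise. These have size slightly larger than $K$, while local smoothing, used twice, recovers only $K^{-1}$. However, at a fixed time frequency both the incoming and the outgoing wave are concentrated on thin annuli. Between two annuli of area $K^{8/5}$, localized white noise acts as an operator of norm about $K^{4/5}$. This gain closes the local theory, and it also gives a smoothing estimate.

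The third difficulty is blow-up. The divergent part of $\lambda_\eps$ is used up in making the product finite, $\lambda$ may be very negative, and $V$ has deep wells on all small scales. Consider a peak $u=Aw((x-x_*)/\ell)$ with $w\geq0$, and let $L=\log(1/\ell)$. The frequencies of the noise above $1/\ell$ cancel $\lambda_\eps$ up to a remainder $L/2\pi$. The other frequencies act as a potential. There are about $e^{2L}$ possible positions $x_*$, so at the worst one this potential has local $L^2$ norm about $2\sqrt L$. With $\beta=\chi(x_*)\ell\sqrt LA^{n-1}$, the energy of the peak is at worst about
\begin{equation}\label{heur}
A^2\Big(\frac12\|\nabla w\|_{L^2}^2+\frac{\beta^2}{4\pi}\|f(w)\|_{L^2}^2-2\beta\|F(w)\|_{L^2}\Big).
\end{equation}
For $\beta\sim1$ the three terms have the same order, so the sign is decided by numerical constants. The expression is positive for all $\beta$ if
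\begin{equation}\label{heur2}
\|F(w)\|_{L^2}^2<\frac1{8\pi}\|\nabla w\|_{L^2}^2\|f(w)\|_{L^2}^2 .
\end{equation}
The sharp inequality of Del Pino and Dolbeault \cite{DD} implies \eqref{heur2} for every $k\geq1$. In the cubic case it reduces to $\sqrt3<2$.

Making these observations rigorous gives the following two theorems.

\begin{thm}\label{thm-main}
Let $k\in\Z_{>0}$ and $\lambda\in\R$, and let $\chi$ be as in \eqref{V}. There is $s_k<1$, depending only on $k$, such that the following holds for $s_k<s<1$.
\begin{enumerate}
\item Almost surely, there is a group $(S(t))_{t\in\R}$ of mass-preserving maps of $H^s(\R^2)$ such that, for every $T>0$, the map $u_0\mapsto S(\cdot)u_0$ is Lipschitz from bounded subsets of $H^s$ to $C([-T,T];H^s)$. This group does not depend on $m$, and for all $R,T>0$ the solutions of \eqref{INLSe} satisfy
\begin{equation}\label{conv}
\sup_{\|u_0\|_{H^s}\leq R}\ \sup_{|t|\leq T}\|u_\eps(t)-S(t)u_0\|_{H^s}\longrightarrow0\quad\text{in probability as }\eps\to0 .
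\end{equation}
The left side is understood to be infinite if some $u_\eps$ fails to exist on $[-T,T]$.
\item Almost surely, for every $u_0\in H^s$ and almost every $t$, either $\chi S(t)u_0=0$ or $S(t)u_0\notin H^1$. In particular, if $\chi u_0\neq0$, then $S(t)u_0\notin H^1$ for almost every small $t$, however smooth $u_0$ is.
\end{enumerate}
\end{thm}

For the second theorem, let $m$ be the Littlewood--Paley cut-off of Section \ref{sec-pre}.

\begin{thm}\label{thm-coer}
Let $k,\lambda,\chi$ be as above. Almost surely, for every $s<1$ and $R>0$ there is $C<\infty$ such that
\[
E_\eps(u)\geq\|u\|_{H^s}-C
\]
for all sufficiently small dyadic $\eps$ and all $u\in H^1(\R^2)$ with $\|u\|_{L^2}\leq R$.
\end{thm}

By Theorem \ref{thm-main}, the gain of two derivatives found in \cite{BCN} persists, and is sharp, for a coefficient for which the equation has no classical meaning. The data lie in an ordinary Sobolev space and need not be adapted to the noise. The theorem holds for all times, with no condition of sign or size. We use the compact support of $\chi$ in both proofs, and we do not determine the optimal value of $s_k$.

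Several ingredients come from earlier work. The recursive normal form below combines the one in \cite{BCN} with the paracontrolled ansatz of \cite{GIP}. Bounds for random potentials between thin spectral shells go back to Schlag, Shubin and Wolff \cite{SSW} and Bourgain \cite{Bo02}. As in Black, Drogin and Hern\'andez \cite{BDH}, we derive such a bound from the noncommutative Khintchine inequality. A link between extreme values of white noise and a Gagliardo--Nirenberg constant appears in the work of Chouk and van Zuijlen \cite{CvZ} on the eigenvalues of $-\Delta+\xi$ in large boxes. We also use the change of variables of Doss and Sussmann \cite{Do,Su} and the high-low method of Bourgain \cite{Bo98}.

Section \ref{sec-pre} contains the notation, the estimates for the coefficient and the normal form. The local theory is developed in Section \ref{sec-local}. Theorem \ref{thm-coer} is proved in Section \ref{sec-coer}, and Theorem \ref{thm-main} in Section \ref{sec-global}.

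\section{Preliminary}\label{sec-pre}

\subsection{Notation} The functions $f,F,g$ and the integer $n$ are those of \eqref{fFg}.

$\bullet$ Fix an even $\phi\in C_c^\infty((-2,2))$ with $0\leq\phi\leq1$ and $\phi=1$ on $[-1,1]$. The letters $K,M,N$ denote dyadic numbers $\geq1$. Let $P_{\leq N}=\phi(|D|/N)$ and $P_N=P_{\leq N}-P_{\leq N/2}$. Projections with index less than $1$ are zero. For a distribution $\zeta$ on $\R^2$, write $\zeta_N=P_N\zeta$ and $\zeta_{<N}=P_{\leq N/2}\zeta$.

$\bullet$ The disc $\{|x|<r\}$ is denoted by $\D_r$. With $\jx=(1+|x|^2)^{1/2}$, set
\begin{gather*}
\|a\|_*=\|\jx^{-1}a\|_{L^\infty},\qquad \|a\|_{\cC^\alpha}=\sup_NN^\alpha\|P_Na\|_*,\\
[H]_p=\|H\|_{L^p}+\sup_{z\neq0}|z|^{-1/2}\|H(\cdot+z)-H\|_{L^p}.
\end{gather*}
We use freely that Bernstein's inequalities hold with polynomial weights.

$\bullet$ Let $\cL=i\partial_t+\Delta$, and let $(\tau,\eta)$ be dual to $(t,x)$. The \emph{modulation} is $|\tau+|\eta|^2|$. A function of $(t,x)$ has \emph{frequency at most $N$} if its Fourier support lies in $\{|\eta|\leq N,\ |\tau|\leq N^2\}$. For such a function variable $v(t,x)$, the pieces $v_N$ are parabolic: $\sum_{K\leq N}v_K$ is obtained from $v$ by the multiplier $\phi(|\eta|/N)\phi(\tau/N^2)$.

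$\bullet$ The number $\delta>0$ is sufficiently small in terms of $k$, and
\[
s_0=1-\delta,\qquad b=\tfrac12+\tfrac\delta4,\qquad\kappa=\tfrac\delta4 .
\]
We write $K^{a+}$ for $K^{a+C\delta}$, where $C$ depends on $k$ but not on $\delta$. For $R\geq2$, $X\lsm_RY$ means $X\leq CR^{C'}Y$, where $C'$ depends only on $k$ and $\delta$.

$\bullet$ With $\|w\|_{X^{s,b}}=\|\langle\eta\rangle^s\langle\tau+|\eta|^2\rangle^b\widehat w\|_{L^2}$, define
\[
\cX=X^{s_0,b}\cap X^{0,b+s_0/2},\qquad \cY=X^{1,-\frac12+\delta}\cap L^2_{t,x},\qquad \cV=L^2_{t,x}\cap L^4_{t,x}\cap L_t^\infty L^2_x .
\]

$\bullet$ Fix a dyadic number $B\geq72n$. Given $K$, let $J=J(K)$ be the largest dyadic number not exceeding $K^{3/5}$.

$\bullet$ Fix a real Schwartz function $\rho$ with $\rho\geq1$ on $\supp\chi$ and $\supp\widehat\rho\subset\D_{1/3}$. Put $\chi_{[N]}=\rho^3P_{\leq N}(\rho^{-3}\chi)$. This function has frequency at most $3N$, and $|\chi_{[N]}-\chi|\lsm N^{-10}\jx^{-10}$.

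\subsection{Useful lemmas}
The first lemma is standard. The bounds \eqref{str} follow from the Strichartz and local smoothing estimates \cite{Caz,KPV} by the transfer principle \cite[Lemma 2.9]{Tao}. For \eqref{duh}, apply \cite[Lemma 2.1]{GTV} to each of the two norms.

\begin{lem}[Linear estimates]\label{lem-lin}
We have $X^{s,b}\subset C(\R;H^s)$ and
\begin{equation}\label{str}
\|w\|_{\cV}\lsm\|w\|_{X^{0,b}},\qquad\|\jx^{-1}w\|_{L^2_{t,x}}\lsm\|w\|_{X^{-\frac12,b}} .
\end{equation}
Moreover, $\|\phi(t)e^{it\Delta}u_0\|_{\cX}\lsm\|u_0\|_{H^{s_0}}$, and for $0<T\leq1$,
\begin{equation}\label{duh}
\Big\|\phi(t/T)\int_0^te^{i(t-t')\Delta}H(t')\dd t'\Big\|_{\cX\cap X^{1,b}}\lsm T^{\delta/4}\|H\|_{\cY}.
\end{equation}
\end{lem}

Interpolating the second bound in \eqref{str} with the trivial $L^2$ bound gives
\begin{equation}\label{ls2}
\|\jx^{-1}w\|_{L^2_{t,x}}\lsm\|w\|_{X^{-\frac12+2\delta,\frac12-\delta}} .
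\end{equation}
By duality,
\begin{equation}\label{generic}
\|H\|_{\cY}\lsm K^{\frac12+}\|\jx H\|_{L^2_{t,x}}\qquad\text{if $H$ has frequency $\lsm K$.}
\end{equation}
On the Fourier support of $v_N$, $N\geq2$, either $|\eta|\geq N/4$ or the modulation is at least $N^2/8$. Hence
\begin{equation}\label{vN}
\|v_N\|_{\cV}+\|v_N\|_{X^{0,b}}+N^{\frac12}\|\jx^{-1}v_N\|_{L^2_{t,x}}\lsm N^{-s_0}\|v\|_{\cX}.
\end{equation}
The same bound holds for any Fourier restriction of $v_N$.

\begin{lem}\label{lem-pair}
Let $H$ be supported in a fixed disc, let $p\in\{1,2\}$ and $0<\alpha<\frac12$. Then
\begin{gather}
\|\jx P_NH\|_{L^p}\lsm\min\{\|H\|_{L^p},N^{-\frac12}[H]_p\},\label{PNH}\\
\Big|\int\cZ H\dd x\Big|\lsm\|\cZ\|_{\cC^{-\alpha}}\sum_NN^\alpha\min\{\|H\|_{L^1},N^{-\frac12}[H]_1\}\lsm\|\cZ\|_{\cC^{-\alpha}}[H]_1 .\label{pair}
\end{gather}
For fixed $\psi\in C_c^\infty$ and $1\leq j\leq2n$, we have $[\psi w_1\cdots w_j]_p\lsm\prod_i\|w_i\|_{H^{s_0}}$.
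\end{lem}

\begin{proof}
For $N\geq2$ the kernel $k_N$ of $P_N$ has mean zero, so $P_NH(x)=\int k_N(z)(H(x-z)-H(x))\dd z$. Since $\jx\lsm\langle z\rangle$ on the support of the integrand, \eqref{PNH} follows. Decomposing $\cZ$ dyadically gives \eqref{pair}. Finally, $[H]_p\lsm\|H\|_{H^{1/2}}$, and the last claim follows from the fractional Leibniz rule and the embeddings $H^{s_0}\subset W^{\frac12,3}\cap L^q$ for $2\leq q\leq12n$.
\end{proof}

\begin{lem}[Noncommutative Khintchine inequality, see \cite{LP}]\label{lem-nck}
Let $\gamma_i$ be independent standard Gaussians, let $T_i$ be operators on a Hilbert space, and let $2\leq p<\infty$. Then the Schatten norm $\|\cdot\|_{S_p}$ satisfies
\[
\Big(\E\Big\|\sum_i\gamma_iT_i\Big\|_{S_p}^p\Big)^{\frac1p}\leq C_p\Big(\Big\|\Big(\sum_iT_i^*T_i\Big)^{\frac12}\Big\|_{S_p}+\Big\|\Big(\sum_iT_iT_i^*\Big)^{\frac12}\Big\|_{S_p}\Big).
\]
\end{lem}

The next lemma is \eqref{heur2}, with a factor $7/8$ to spare.

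\begin{lem}\label{lem-GN}
For $0\leq w\in H^1(\R^2)$,
\begin{equation}\label{GN}
\|F(w)\|_{L^2}^2\leq\frac7{64\pi}\|\nabla w\|_{L^2}^2\|f(w)\|_{L^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 1]{DD}, for $p>1$ the optimal constant in the planar inequality $\int w^{2p}\leq C\|\nabla w\|_{L^2}^{p-1}\int w^{p+1}$ is attained at $w_p=(1+|x|^2)^{-1/(p-1)}$. One computes
\[
\int w_p^{2p}=\pi\,\frac{p-1}{p+1},\qquad\int w_p^{p+1}=\pi\,\frac{p-1}2,\qquad\int|\nabla w_p|^2=\frac{2\pi}{p+1}.
\]
For $p=2n-1$ this gives $\int w^{4n-2}\leq n^{-1}(n/\pi)^{n-1}\|\nabla w\|_{L^2}^{2n-2}\int w^{2n}$. By H\"older's inequality,
\[
\int w^{2n+2}\leq\Big(\int w^{4n-2}\Big)^{\frac1{n-1}}\Big(\int w^{2n}\Big)^{\frac{n-2}{n-1}}\leq\frac{n^{\frac{n-2}{n-1}}}\pi\|\nabla w\|_{L^2}^2\int w^{2n}.
\]
It remains to check that $n^{\frac{n-2}{n-1}}(n+1)^{-2}\leq\frac7{64}$. For $n=3$ this reads $\sqrt3\leq\frac74$. For $n=5$ it reads $5^{3/4}\leq\frac{63}{16}$. For $n\geq7$ it follows from $n(n+1)^{-2}\leq\frac7{64}$.
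\end{proof}

\subsection{Estimates for the coefficient}
For an integer $j\geq0$, let $\Pi_{K,j}$ be the Fourier projection onto the annulus $\{j\leq K^{-8/5}|\eta|^2<j+1\}$, which has area $\pi K^{8/5}$.

\begin{definition}\label{def-Xi}
An \emph{enhanced coefficient} $\Xi$ consists of a real tempered distribution $\zeta$ and real numbers $(c_K)_{K\geq1}$. Put
\[
Y_1=0,\qquad Y_K=\Delta^{-1}\zeta_K\quad(K\geq2),\qquad Z_K=\zeta_{<BK}Y_K+c_K .
\]
For $\alpha>0$, let $\|\Xi\|_\alpha$ be the least $A$ such that, for all $K,N$ and $0\leq j,j'\leq B^3K$,
\begin{gather}
\|\zeta_K\|_*\leq AK^{1+\alpha},\qquad|c_K|\leq AK^\alpha,\qquad\|P_NZ_K\|_*\leq ANK^{-1+\alpha},\label{N1}\\
\|\Pi_{K,j}\,\rho\,\zeta_{<BK}\,\Pi_{K,j'}\|_{L^2\to L^2}\leq AK^{\frac45+\alpha}.\label{N2}
\end{gather}
The distance $d_\alpha(\Xi,\Xi')$ is the least $A$ for which $\zeta-\zeta'$, $c_K-c_K'$ and $Z_K-Z_K'$ obey these bounds. We call $\Xi$ \emph{smooth} if $\|\zeta_K\|_*+|c_K|$ decays faster than any power of $K$.
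\end{definition}

To a smooth $\Xi$ we associate the equation
\begin{equation}\label{eqXi}
\cL u=\chi\zeta f(u)+c\chi^2g(u),\qquad c=\sum_Kc_K .
\end{equation}
For $0\leq\eps\leq1$, define $\Xi_\eps$ by $\zeta=m(\eps D)\xi$ and
\begin{align*}
c_K&=-\E[\zeta_{<BK}Y_K]=\frac1{(2\pi)^2}\int m(\eps\eta)^2\,\frac{\phi(|\eta|/K)-\phi(2|\eta|/K)}{|\eta|^2}\dd\eta\qquad(K\geq2),\\
c_1&=\lambda+\frac1{(2\pi)^2}\int m(\eps\eta)^2\Big(\frac1{1+|\eta|^2}-\frac{1-\phi(|\eta|)}{|\eta|^2}\Big)\dd\eta .
\end{align*}
For $\eps>0$, equation \eqref{eqXi} is then \eqref{INLSe}. The object $\Xi_0$ does not depend on $m$.

For the energy we need two more quantities. With $Y_K=\Delta^{-1}\xi_K$ and dyadic $\Lambda\geq1$, let
\begin{gather*}
\cW_{K,K'}=\nabla Y_K\cdot\nabla Y_{K'}-\E[\nabla Y_K\cdot\nabla Y_{K'}],\\
\cQ^1_{\alpha,\Lambda}(\xi)=\sum_{K>\Lambda}\|Y_K\|_{\cC^{1-\alpha}},\qquad
\cQ^2_{\alpha,\Lambda}(\xi)=\sum_{K,K'>\Lambda}\|\cW_{K,K'}\|_{\cC^{-\alpha}} .
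\end{gather*}

\begin{lem}\label{lem-noise}
Let $0<\alpha\leq\frac14$. For $\eps>0$, $\Xi_\eps$ is almost surely smooth. Moreover,
\begin{equation}\label{Xiconv}
\E\|\Xi_0\|_\alpha<\infty,\qquad\E\,d_\alpha(\Xi_\eps,\Xi_0)\lsm\eps^{\alpha/2},
\end{equation}
and for $i=1,2$ and $p\geq8/\alpha$,
\begin{equation}\label{Qbound}
\|\cQ^i_{\alpha,\Lambda}\|_{L^p(\mathbb P)}\leq C_\alpha\,p^{i/2}\Lambda^{-\alpha/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be a stationary field in the Wiener chaos of order $i\in\{1,2\}$, with Fourier support in $|\eta|\lsm N$. By Bernstein's inequality, $\|G\|_*\lsm N^{2/p}\|\jx^{-1}G\|_{L^p}$. Gaussian hypercontractivity therefore gives, uniformly in $p\geq4$,
\begin{equation}\label{chaos}
\big\|\|G\|_*\big\|_{L^p(\mathbb P)}\lsm p^{i/2}N^{2/p}\|G(0)\|_{L^2(\mathbb P)} .
\end{equation}
For bounded compactly supported symbols $a,a'$, we have $\|a(D)\xi(0)\|_{L^2(\mathbb P)}\lsm\|a\|_{L^2}$. If $G$ is $a(D)\xi\cdot a'(D)\xi$ minus its mean, Wick's formula gives
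\begin{equation}\label{wick}
\E|P_NG(0)|^2\lsm\iint_{|\eta+\eta'|\leq2N}|a(\eta)|^2|a'(\eta')|^2\dd\eta\dd\eta'\lsm N^2\|a\|_{L^2}^2\|a'\|_{L^\infty}^2 .
\end{equation}
Thus $\zeta_K(0)$ has size $O(K)$ in $L^2(\mathbb P)$, and it decays rapidly in $K$ when $\eps>0$. For $2\leq K'\leq K$, both $P_NZ_K(0)$ and $P_N\cW_{K,K'}(0)$ have size $O(N/K)$, and they vanish unless $N\lsm K$. Inserting this into \eqref{chaos} and summing proves \eqref{Qbound} and the smoothness of $\Xi_\eps$. It also bounds the quantities in \eqref{N1} in $L^p(\mathbb P)$, with $K^{2/p}$ in place of $K^\alpha$.

Next let $\Pi=\Pi_{K,j}$, $\Pi'=\Pi_{K,j'}$ and $T=\Pi\rho\,(a(D)\xi)\Pi'$, with $a$ real and even. Expanding $\xi$ in a real orthonormal basis $(e_i)$ of $L^2$, we have $T=\sum\gamma_iT_i$ with $T_i=\Pi\rho\,(a(D)e_i)\Pi'$. For $\psi\in L^2$, Plancherel's and Bessel's identities give
\begin{align*}
\sum_i\|T_i\psi\|_{L^2}^2&=\frac1{(2\pi)^2}\int_{j\leq K^{-8/5}|\eta|^2<j+1}\sum_i\Big|\int e_i\,a(D)\big(e^{-ix\cdot\eta}\rho\,\Pi'\psi\big)\dd x\Big|^2\dd\eta\\
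&\lsm K^{\frac85}\|a\|_{L^\infty}^2\|\rho\,\Pi'\psi\|_{L^2}^2 .
\end{align*}
Since $\|\rho\Pi'\|_{S_2}^2\lsm K^{8/5}$, the operator $\sum T_i^*T_i$ has norm $O(K^{8/5}\|a\|_{L^\infty}^2)$ and trace $O(K^{16/5}\|a\|_{L^\infty}^2)$. The same holds for $\sum T_iT_i^*$. By Lemma \ref{lem-nck}, applied to each of the $O(K^2)$ pairs $(j,j')$,
\[
\big\|\max_{j,j'}\|T\|_{L^2\to L^2}\big\|_{L^p(\mathbb P)}\leq C_pK^{\frac45+\frac4p}\|a\|_{L^\infty}.
\]
Taking $p$ large and summing over $K$ and $N\lsm K$, we obtain $\E\|\Xi_0\|_\alpha<\infty$. In the difference of $\Xi_\eps$ and $\Xi_0$, one symbol in each term carries the factor $m(\eps\eta)-1=O((\eps|\eta|)^{\alpha/2})$. The same sums then give the second bound in \eqref{Xiconv}.
\end{proof}

\subsection{Normal form transform}
We construct $u$ from a new unknown $v$ by adding the non-resonant contributions one frequency at a time.

\begin{definition}[Normal form transform]\label{def-nf}
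Let $\|\Xi\|_\kappa<\infty$, let $v\in\cX$, and let $N_0\geq B$ be dyadic. Put $h_N=0$ for $N\leq N_0$, and define recursively
\begin{gather}
u_N=v_N+h_N,\qquad u_{[N]}=\sum_{K\leq N}u_K,\qquad f_{[N]}=\chi_{[N]}f(u_{[N]}),\qquad g_{[N]}=\chi_{[N]}^2g(u_{[N]}),\notag\\
h_N=\cL^{-1}\Big(\zeta_Nf_{[N/B]}+\sum_{K:\,BJ(K)\leq N}(P_NZ_K)\,g_{[J(K)]}\Big)\qquad(N>N_0).\label{hN}
\end{gather}
Quantities with index less than $1$ are zero. Finally, let $h=\sum_Nh_N$ and $u=v+h$.
\end{definition}

By induction, $u_N$ has frequency at most $4N$. Indeed, if this holds below $N$, then $f_{[N/B]}$ and the functions $g_{[J(K)]}$ in \eqref{hN} have frequency at most $9nN/B\leq N/8$. The expression in parentheses therefore has Fourier support in
\[
\{3N/8\leq|\eta|\leq3N,\ |\tau|\leq N^2/64\}.
\]
On this set the modulation is at least $N^2/8$. So $\cL^{-1}$ is well defined there, and it acts as convolution with a kernel of $L^1_{t,x}$ norm $O(N^{-2})$.

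\begin{lem}\label{lem-id}
Let $N(K)=\max\{N_0,BJ/2\}$, and set
\begin{align}
\cT_K&=\zeta_{<BK}\,\chi_{[J]}Df(u_{[J]})[v_K],\notag\\
\cR_K&=f_{[K]}-f_{[K/2]}-\chi_{[J]}Df(u_{[J]})[v_K]-Y_Kg_{[J]},\notag\\
\cN(v)&=\sum_{N\leq N_0}\zeta_Nf_{[N/B]}+\sum_K\Big(\cT_K+\zeta_{<BK}\cR_K+(P_{\leq N(K)}Z_K)g_{[J]}+c_K\big(\chi^2g(u)-g_{[J]}\big)\Big).\label{calN}
\end{align}
If $\Xi$ is smooth and $\sum_N\|u_N\|_{L^p_{t,x}}<\infty$ for $2\leq p\leq4n$, then
\[
\chi\zeta f(u)+c\chi^2g(u)=\cL h+\cN(v).
\]
In particular, $u$ solves \eqref{eqXi} on every time interval on which $\cL v=\cN(v)$.
\end{lem}

\begin{proof}
Write $\chi f(u)=\sum_K(f_{[K]}-f_{[K/2]})$ and $\zeta=\sum_N\zeta_N$. Separating the cases $K\leq N/B$ and $N<BK$ gives
\[
\chi\zeta f(u)=\sum_N\zeta_Nf_{[N/B]}+\sum_K\zeta_{<BK}(f_{[K]}-f_{[K/2]}),
\]
with absolute convergence in $L^2_{t,x}$. By the definitions of $\cR_K$ and $Z_K$,
\[
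\zeta_{<BK}(f_{[K]}-f_{[K/2]})+c_K\chi^2g(u)=\cT_K+\zeta_{<BK}\cR_K+Z_Kg_{[J]}+c_K\big(\chi^2g(u)-g_{[J]}\big).
\]
Sum over $K$ and subtract $\cL h=\sum_{N>N_0}\zeta_Nf_{[N/B]}+\sum_K\big((1-P_{\leq N(K)})Z_K\big)g_{[J]}$.
\end{proof}

\section{Local theory}\label{sec-local}

In this section $\|\Xi\|_\kappa\leq A$ and $\|v\|_{\cX}\leq R$, where $R\geq2$. Implicit constants may depend on $k$, $\chi$ and $A$. Let $(v',\Xi')$ be a second pair with the same bounds, and put
\[
d=\|v-v'\|_{\cX}+d_\kappa(\Xi,\Xi').
\]
We say that an estimate \emph{holds with differences} if the difference of the two corresponding quantities obeys the same bound, multiplied by $d$. Every expression below is a sum of real-multilinear terms, estimated factor by factor. The bounds for differences follow by changing one factor at a time.

\subsection{Boundary terms}

\begin{lem}\label{lem-h}
Let $N_0$ be a dyadic number comparable to $C_1R^{8n/\delta}$, with $C_1$ sufficiently large. Then the following estimates hold, with differences:
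\begin{gather}
\|h_N\|_{\cV}\leq N^{-s_0-\frac\delta2},\qquad\|u_N\|_{\cV}\lsm RN^{-s_0},\qquad\|u_{[N]}\|_{L^\infty_{t,x}}\lsm RN^\delta,\label{h1}\\
\|\jx^2(f_{[N]}-f_{[N/2]})\|_{\cV}+\|\jx^2(g_{[N]}-g_{[N/2]})\|_{\cV}\lsm_RN^{-1+},\label{h2}\\
\|h_N-Y_Nf_{[N/B]}\|_{\cV}\lsm_RN^{-2+}.\label{h3}
\end{gather}
Moreover, $\sum_N\|u_N\|_{L^p_{t,x}}<\infty$ for $2\leq p\leq8n$.
\end{lem}

\begin{proof}
Suppose that the bound for $h_K$ holds for $K<N$. For such $K$, \eqref{vN} and Bernstein's inequality give $\|u_K\|_{\cV}\lsm RK^{-s_0}$ and $\|u_K\|_{L^\infty_{t,x}}\lsm RK^\delta$. By interpolation,
\[
\|u_K\|_{L^p_{t,x}}+\|u_K\|_{L^\infty_tL^p_x}\lsm RK^{-\frac{2s_0}p+\delta},
\]
which is summable for $2\leq p\leq8n$. Hence $\|\jx f_{[K]}\|_{\cV}+\|\jx g_{[K]}\|_{\cV}\lsm R^{2n}$. Since $P_NZ_K=0$ unless $K\gtrsim N$, we have $\sum_K\|P_NZ_K\|_*\lsm N^\kappa$. Thus, for $N>N_0$,
\[
\|h_N\|_{\cV}\leq CR^{2n}N^{-1+\kappa}\leq CR^{2n}N_0^{-\frac\delta4}N^{-s_0-\frac\delta2}.
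\]
The constant $C$ does not depend on $N$ or $N_0$, so the induction closes when $C_1$ is large. The same induction, starting from $\|u_K-u_K'\|_{\cV}\lsm dK^{-s_0}$, gives $\|h_N-h_N'\|_{\cV}\leq dN^{-s_0-\delta/2}$. This proves \eqref{h1}.

Each term in $f_{[N]}-f_{[N/2]}$ or $g_{[N]}-g_{[N/2]}$ contains a factor $u_N$ or $\chi_{[N]}-\chi_{[N/2]}$. So \eqref{h2} follows from \eqref{h1}.

For $N>N_0$, the identity $\Delta Y_N=\zeta_N$ gives
\[
\cL\big(h_N-Y_Nf_{[N/B]}\big)=-2\nabla Y_N\cdot\nabla f_{[N/B]}-Y_N\cL f_{[N/B]}+\sum_{K:\,BJ\leq N}(P_NZ_K)g_{[J]} .
\]
By \eqref{h2} and Bernstein's inequality, $\|\jx\nabla f_{[N/B]}\|_{\cV}\lsm_RN^{0+}$ and $\|\jx\cL f_{[N/B]}\|_{\cV}\lsm_RN^{1+}$. Also $N\|Y_N\|_*+\|\nabla Y_N\|_*\lsm N^\kappa$. The right side is therefore $\lsm_RN^{0+}$ in $\cV$, and \eqref{h3} follows. For $N\leq N_0$, \eqref{h3} is immediate because $N_0\lsm_R1$.
\end{proof}

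From now on $N_0$ is chosen as in Lemma \ref{lem-h}.

\subsection{Easier nonlinear terms}

\begin{lem}\label{lem-easy}
With differences, $\|\sum_{N\leq N_0}\zeta_Nf_{[N/B]}\|_{\cY}\lsm_R1$ and
\[
\|\zeta_{<BK}\cR_K\|_{\cY}+\|(P_{\leq N(K)}Z_K)g_{[J]}\|_{\cY}+\big\|c_K\big(\chi^2g(u)-g_{[J]}\big)\big\|_{\cY}\lsm_RK^{-\frac1{10}+}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{generic}, \eqref{h2} and $N_0\lsm_R1$. Since $Y_K$ and $\chi_{[J]}$ are real, $Y_Kg_{[J]}=\chi_{[J]}Df(u_{[J]})[Y_Kf_{[J]}]$. Hence
\begin{align*}
\cR_K={}&(\chi_{[K]}-\chi_{[K/2]})f(u_{[K]})+\chi_{[J]}Df(u_{[J]})\big[h_K-Y_Kf_{[J]}\big]\\
&+\int_0^1\big\{\chi_{[K/2]}Df(u_{[K/2]}+\vartheta u_K)-\chi_{[J]}Df(u_{[J]})\big\}[u_K]\dd\vartheta .
\end{align*}
The first term has a factor $O(K^{-10}\jx^{-10})$. By \eqref{h2} and \eqref{h3},
\[
\|h_K-Y_Kf_{[J]}\|_{L^2_{t,x}}\lsm_RK^{-1+}J^{-1}.
\]
By \eqref{h1}, the expression in braces, multiplied by $\jx^2$, has $L^4_{t,x}$ norm $\lsm_RK^{0+}J^{-1}$, while $\|u_K\|_{L^4_{t,x}}\lsm_RK^{-1+}$. Thus $\|\jx^2\cR_K\|_{L^2_{t,x}}\lsm_RK^{-\frac85+}$, and \eqref{generic} gives
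\[
\|\zeta_{<BK}\cR_K\|_{\cY}\lsm_RK^{\frac12+1-\frac85+}=K^{-\frac1{10}+}.
\]
The second term has frequency $\lsm N(K)\lsm_RJ$. By \eqref{generic} and \eqref{N1}, its norm is
\[
\lsm_RJ^{\frac12+}\cdot JK^{-1+}\lsm K^{-\frac1{10}+}.
\]
For the third term, write $\chi^2g(u)-g_{[J]}=\sum_{N>J}(g_{[N]}-g_{[N/2]})$. By \eqref{generic} and \eqref{h2}, this sum has norm $\lsm_RJ^{-\frac12+}$ in $\cY$.
\end{proof}

\subsection{The resonant term}
This is the only place where \eqref{N2} is used.

\begin{lem}\label{lem-res}
With differences, $\|\cT_K\|_{\cY}\lsm_RK^{-\frac15+}$.
\end{lem}

\begin{proof}
By the definition of $\chi_{[J]}$,
\[
\cT_K=\rho^3\zeta_{<BK}(a_1v_K+a_2\overline{v_K}),
\]
where $a_1,a_2$ have frequency $\lsm J$ and $\|a_i\|_{L^\infty_{t,x}}\lsm_RK^{0+}$. From \eqref{vN} we get $\|\cT_K\|_{L^2_{t,x}}\lsm_RK^{-\frac12+}$. It remains to bound $\iint\cT_K\overline w$ for $\|w\|_{X^{-1,1/2-\delta}}\leq1$. We may assume that $\widehat w$ is supported in $|\eta|\leq2BK$.

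Split $v_K=v^{\rm lo}+v^{\rm hi}$ and $w=w^{\rm lo}+w^{\rm hi}$, where the low parts have modulation at most $K^{8/5}$ and the high parts have larger modulation. By \eqref{vN} and \eqref{ls2}, with all norms in $L^2_{t,x}$,
\begin{align*}
\|\rho v^{\rm lo}\|&\lsm RK^{-\frac32+},&\|v^{\rm hi}\|&\lsm RK^{-\frac95+},\\
\|\rho w\|+\|\rho w^{\rm lo}\|&\lsm K^{\frac12+},&\|w^{\rm hi}\|&\lsm K^{\frac15+}.
\end{align*}
Since $\|\rho\zeta_{<BK}\|_{L^\infty}\lsm K^{1+}$, the pairs $(v^{\rm hi},w)$ and $(v^{\rm lo},w^{\rm hi})$ each contribute $\lsm_RK^{-\frac3{10}+}$.

For the remaining pair, let $\Psi=\rho w^{\rm lo}$, and let $\Phi$ be $\rho a_1v^{\rm lo}$ or $\rho a_2\overline{v^{\rm lo}}$. Multiplication by $\rho$ or $\rho a_i$ changes $\tau\pm|\eta|^2$ by $O(KJ+J^2)=O(K^{8/5})$. Take the Fourier transform in $t$ only. For each $\tau$, the spatial Fourier supports of $\Phi(\tau)$ and $\Psi(\tau)$ are then covered by $O(1)$ of the annuli in \eqref{N2}. Since $\zeta$ does not depend on time, Plancherel's identity in $t$ and \eqref{N2} give
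\[
\Big|\iint\rho\,\zeta_{<BK}\Phi\overline\Psi\dd x\dd t\Big|\lsm K^{\frac45+}\|\Phi\|_{L^2_{t,x}}\|\Psi\|_{L^2_{t,x}}\lsm_RK^{\frac45-\frac32+\frac12+}=K^{-\frac15+}.\qedhere
\]
\end{proof}

\subsection{Local well-posedness and smoothing}
We need a version of the normal form at a fixed time. For $u\in H^{s_0}(\R^2)$ and $a=\chi f(u)$, define
\begin{gather*}
\Gamma(u)=\sum_NY_N\,P_{\leq N/8}a,\qquad u^\sharp=u-\Gamma(u),\\
\cB(u)=\nabla\Gamma(u)-\sum_Na\nabla Y_N=\sum_N\big(Y_N\nabla P_{\leq N/8}a-\nabla Y_N\,(1-P_{\leq N/8})a\big).
\end{gather*}
Let $\Gamma_{>N_1}$ and $\Gamma_{\leq N_1}$ be the parts of $\Gamma$ with $N>N_1$ and $N\leq N_1$, so that $\Gamma=\Gamma_{>1}$. Summing over $N$ and using \eqref{PNH}, we obtain, for $0\leq s<1-\alpha$,
\begin{gather}
\|\Gamma_{>N_1}(u)\|_{H^s}\lsm\|\Xi\|_\alpha N_1^{s-1+\alpha}\|a\|_{L^2},\label{Gam}\\
\|\cB(u)\|_{L^2}\lsm\sum_KK^\kappa\|\jx P_Ka\|_{L^2}\lsm\sum_KK^\kappa\min\{\|a\|_{L^2},K^{-\frac12}[a]_2\}.\label{Bbd}
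\end{gather}
These expressions are bilinear in $(\zeta,a)$. By Lemma \ref{lem-pair}, $\Gamma$ and $\cB$ are therefore bounded and Lipschitz on the ball of radius $R$ in $H^{s_0}$, with values in $H^s$ and $L^2$ respectively, and with constants polynomial in $R$.

\begin{prop}\label{prop-local}
Let $\Xi$ be smooth with $\|\Xi\|_\kappa\leq A$, and let $\|u_0\|_{H^{s_0}}\leq R$. There is $T_R>0$, with $T_R^{-1}\lsm_R1$, such that \eqref{eqXi} has a unique solution $u\in C([-T_R,T_R];H^{s_0})$ with $u(0)=u_0$. The function $r(t)=u^\sharp(t)-e^{it\Delta}u_0^\sharp$ is continuous in $H^1$, and
\[
\|u\|_{L^\infty_tH^{s_0}}+\|r\|_{L^\infty_tH^1}\lsm_R1 .
\]
If $(u_0',\Xi')$ satisfies the same hypotheses, then
\begin{equation}\label{lip}
\|u-u'\|_{L^\infty_tH^{s_0}}+\|r-r'\|_{L^\infty_tH^1}\lsm_R\|u_0-u_0'\|_{H^{s_0}}+d_\kappa(\Xi,\Xi').
\end{equation}
\end{prop}

\begin{proof}
On the ball $\|v\|_{\cX}\leq C_0R$, with $N_0$ chosen for this radius, consider the map
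\[
v\longmapsto\phi(t)e^{it\Delta}\big(u_0-h(0)\big)+I,\qquad I=-i\phi(t/T)\int_0^te^{i(t-t')\Delta}\cN(v)(t')\dd t' .
\]
Each $h_N$ lies in $L^2_{t,x}$ and has compact Fourier support, so it is continuous in time. By \eqref{h1}, $h\in C_tH^{s_0}$ and $\|h\|_{L^\infty_tH^{s_0}}\lsm N_0^{-\delta/2}$. By \eqref{duh} and Lemmas \ref{lem-easy} and \ref{lem-res}, $\|I\|_{\cX\cap X^{1,b}}\lsm_RT^{\delta/4}$. Both estimates hold with differences. Choose $C_0$ large, then $C_1$ large, and then $T=T_R$. The map is a contraction of the ball, and its fixed point is Lipschitz in $(u_0,\Xi)$. By Lemma \ref{lem-id}, $u=v+h$ solves \eqref{eqXi} for $|t|\leq T_R$, and $u(0)=u_0$.

Let $u,u'\in C(I_0;H^{s_0})$ be two solutions that agree at a point of an interval $I_0$. Since $\chi\zeta$ is bounded and $H^{s_0}\subset L^q$ for $2\leq q\leq4n$, the Strichartz estimate from $L^{4/3}_{t,x}$ to $L^4_{t,x}$ gives
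\[
\|u-u'\|_{L^4(I_0\times\R^2)}\leq C(u,u',\Xi)\,|I_0|^{1/2}\|u-u'\|_{L^4(I_0\times\R^2)} .
\]
This proves uniqueness.

Finally, let $z=h-\Gamma(u)$. Since $f_{[N/B]}=P_{\leq N/8}f_{[N/B]}$, the $N$-th term of $z$ is
\[
\big(h_N-Y_Nf_{[N/B]}\big)+Y_N\,P_{\leq N/8}\big(f_{[N/B]}-\chi f(u)\big).
\]
It has spatial frequency $\lsm N$. By \eqref{h2} and \eqref{h3}, its norm in $L^\infty_tL^2_x$ is $\lsm_RN^{-2+}$. Thus $\|z\|_{C_tH^1}\lsm_R1$, with differences. As $u^\sharp=v+z$, we have $r(t)=I(t)+z(t)-e^{it\Delta}z(0)$, and the claims about $r$ follow.
\end{proof}

\section{Proof of Theorem \ref{thm-coer}}\label{sec-coer}

In this section $m(\eta)=\phi(|\eta|)$ and $\eps=1/M$. Thus
\[
\zeta=P_{\leq M}\xi,\qquad c=\lambda_{1/M}=\frac1{2\pi}\log M+O(1),\qquad Y:=\sum_KY_K=\sum_{2\leq K\leq M}\Delta^{-1}\xi_K .
\]
We write $E=E_{1/M}$, and we consider only $M\geq2$ with $c>1$. By Lemma \ref{lem-noise}, almost surely $d_\alpha(\Xi_{1/M},\Xi_0)\to0$ for every $\alpha>0$, and
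\begin{equation}\label{Zbd}
\sup_M\big(\|\Xi_{1/M}\|_\alpha+\|\nabla Y\|_{\cC^{-\alpha}}+\||\nabla Y|^2-c\|_{\cC^{-\alpha}}\big)<\infty .
\end{equation}
Constants may now depend on the realization of $\xi$, but not on $M$. Since $\delta$ can be taken arbitrarily small, it suffices to prove the theorem for $s=s_0$.

\subsection{The renormalized energy}
Write $\zeta=\zeta_1+\Delta Y$, integrate by parts and complete the square. For $u\in H^1$ this gives
\begin{gather*}
E(u)=\frac12\|\nabla u-\chi f(u)\nabla Y\|_{L^2}^2+\cP(u),\\
\cP(u)=\int(\chi\zeta_1-\nabla\chi\cdot\nabla Y)F(u)-\frac12\chi^2|f(u)|^2\big(|\nabla Y|^2-c\big)\dd x .
\end{gather*}
Equivalently,
\begin{equation}\label{calE}
E(u)=\cE(u^\sharp,u),\qquad\cE(w,u):=\frac12\|\nabla w+\cB(u)\|_{L^2}^2+\cP(u).
\end{equation}
By \eqref{Zbd} and Lemma \ref{lem-pair}, $\cP$ is bounded and Lipschitz on the ball of radius $R$ in $H^{s_0}$, with constants $\lsm_R1$. The same is true of $\cE$ on the ball of radius $R$ in $H^1\times H^{s_0}$.

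\begin{lem}\label{lem-low}
Let $Q(u)=\int_{\supp\chi}\big(\chi^2|f(u)|^2+|u|^2+|u|^3\big)\dd x$. There are $c_0,C>0$ such that, for all $u\in H^1$,
\begin{equation}\label{low}
c_0\|u\|_{H^{s_0}}^2\leq E(u)+\|u\|_{L^2}^2+C\big(1+Q(u)\big)\big(1+\|u\|_{H^{s_0}}\big)^{\frac18}.
\end{equation}
\end{lem}

\begin{proof}
Since $\chi=\chi_0^{4n}$, Young's inequality gives
\[
(\chi+|\nabla\chi|)F(u)\lsm(\chi|u|^n)^{1-\frac1{4n}}|u|^{\frac54}\lsm\chi^2|f(u)|^2+|u|^{\frac{10n}{4n+1}},
\]
and the last exponent lies in $[2,3]$. So each of the functions $H=\chi F(u)$, $F(u)\nabla\chi$ and $\chi^2|f(u)|^2$ satisfies $\|H\|_{L^1}\lsm Q(u)$ and $[H]_1\lsm(1+\|u\|_{H^{s_0}})^{2n}$. Split the sums in \eqref{pair} and \eqref{Bbd} at the frequency $(1+\|u\|_{H^{s_0}})^{4n}$. As $8n\kappa\leq\frac18$, we obtain
\[
|\cP(u)|+\|\cB(u)\|_{L^2}^2\lsm\big(1+Q(u)\big)\big(1+\|u\|_{H^{s_0}}\big)^{\frac18}.
\]
By \eqref{calE}, $\frac14\|\nabla u^\sharp\|_{L^2}^2\leq E(u)+|\cP(u)|+\frac12\|\cB(u)\|_{L^2}^2$. By \eqref{Gam}, $\|u\|_{H^{s_0}}^2\lsm\|\nabla u^\sharp\|_{L^2}^2+\|u\|_{L^2}^2+Q(u)$. These three bounds give \eqref{low}.
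\end{proof}

It remains to control $Q(u)$ by the energy. For this purpose we study
\[
\cJ_M(u)=E(u)-\frac12\int\chi^2|f(u)|^2\dd x+\int\big(|u|^2+|u|^3\big)\dd x .
\]
For fixed $M$, on $\supp\chi$ we have $|\chi\zeta|F(u)\leq\frac{c-1}2\chi^2|f(u)|^2+|u|^3+C_M$. Hence $\cJ_M$ is coercive on $H^1$. It is weakly lower semicontinuous by Rellich's theorem, and $\cJ_M(|u|)\leq\cJ_M(u)$. So it has a minimizer $u^M\geq0$, which solves
\[
\Delta u=\chi\zeta f(u)+(c-1)\chi^2g(u)+2u+3u^2 .
\]
By elliptic regularity, $u^M$ is $C^1$ and tends to zero at infinity. It has no positive local maximum outside $\supp\chi$. The main step is the following.

\begin{prop}\label{prop-sup}
Almost surely, $\sup_M\|u^M\|_{L^\infty}<\infty$.
\end{prop}

We prove it in the next three subsections, by rescaling around the highest peak of $u^M$.

\subsection{Extreme values of the noise}

\begin{lem}\label{lem-ext}
Fix $r\geq1$ and a dyadic $\Lambda$. Almost surely, for all sufficiently large dyadic $\mu$ and all $x_*\in\supp\chi$, the distribution $\xi^*(y)=\mu^{-1}\xi(x_*+y/\mu)$ satisfies
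\begin{equation}\label{ext}
\max_{K\leq\Lambda}\|P_{\leq K}\xi^*\|_{L^2(\D_r)}\leq2.01\sqrt{\log\mu},\qquad
\cQ^i_{\frac14,\Lambda}(\xi^*)\leq C\Lambda^{-\frac18}(\log\mu)^{\frac i2}\quad(i=1,2).
\end{equation}
The constant $C$ is deterministic and independent of $r$ and $\Lambda$.
\end{lem}

\begin{proof}
A translation of length at most $1$ changes $\|\cdot\|_*$ by a bounded factor. After replacing $r$ by $r+1$, it therefore suffices to consider the $O(\mu^2)$ points of $\mu^{-1}\Z^2$ within distance $1$ of $\supp\chi$. For each of them, $\xi^*$ is a white noise. The random variable $\|P_{\leq K}\xi^*\|_{L^2(\D_{r+1})}$ has mean $O(r\Lambda)$, and it is a supremum of centered Gaussians of variance at most $1$. By Gaussian concentration, it exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. For large $\mu$, it thus exceeds $2.01\sqrt{\log\mu}$ with probability at most $\mu^{-2.01}$. By \eqref{Qbound} with $p=3\log\mu$ and Markov's inequality, each bound on $\cQ^i$ fails with probability at most $\mu^{-3}$. The Borel--Cantelli lemma completes the proof.
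\end{proof}

\subsection{Rescaling at the maximum}
Fix a realization for which Lemma \ref{lem-ext} holds for all integers $r$ and all dyadic $\Lambda$. Suppose that $\|u^M\|_{L^\infty}\to\infty$ along a subsequence, and write $u=u^M$. Let $\ell\leq1$ be the largest power of $2$ such that
\[
\ell\sqrt L\,\|\chi u^{n-1}\|_{L^\infty}\leq1\quad\text{and}\quad\ell^2\|u\|_{L^\infty}\leq1,\qquad\text{where }L=\log\mu,\quad\mu=\min\{\ell^{-1},M\}.
\]
Then $\ell\to0$ and $\mu\to\infty$. One of the two inequalities fails for $2\ell$. If the first one fails, let $x_*$ be a maximum point of $\chi u^{n-1}$. Otherwise, let $x_*$ be a maximum point of $u$. In both cases $x_*\in\supp\chi$. Put
\[
U(y)=\frac{u(x_*+\ell y)}{u(x_*)},\qquad\beta(y)=\ell\sqrt L\,u(x_*)^{n-1}\chi(x_*+\ell y),\qquad\beta_0=\beta(0),\qquad\nu=\ell^2u(x_*).
\]
By construction,
\begin{equation}\label{betanu}
\tfrac14\leq\max\{\beta_0,\nu\}\leq1 .
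\end{equation}
Since $u(x_*)\leq\ell^{-2}$, we can write $\beta=(q\chi_0(x_*+\ell\,\cdot))^{4n}$ with a constant $0\leq q\leq\ell^{-1/2}$. Hence $\|\beta-\beta_0\|_{C^2(\D_{2r})}\leq C_r\ell^{1/2}$ for every $r$. In the first case $\beta_0\geq\frac12$ and $\beta U^{n-1}\leq\beta_0$, while in the second case $U\leq1$. Thus $U(0)=1$, and $0\leq U\leq2$ on $\D_{2r}$ for large $M$.

The next lemma shows that, after a change of the unknown, $U$ almost minimizes a functional in which the noise is an $L^2$ function.

\begin{lem}\label{lem-am}
Let $r\geq2$ and $\sigma>0$. For large $M$ in the subsequence, there are a real function $\varphi$ with $\|\varphi\|_{L^2(\D_r)}\leq2.01$ and a Lipschitz function $W:\D_{2r}\to[0,3]$ with $W(0)\geq\frac12$ that have the following property. Put
\[
e(W)=\frac12|\nabla W|^2+\beta_0\varphi F(W)+\frac{\beta_0^2}{4\pi}f(W)^2+\nu W^3 .
\]
If $W':\D_{2r}\to[0,3]$ is Lipschitz and $\Omega=\{W\neq W'\}$ is contained in a disc $\D\subset\D_r$, then
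\begin{equation}\label{am}
\int_\Omega e(W)\dd y\leq\int_\Omega e(W')\dd y+\sigma\Big(|\D|^{\frac12}+\int_\Omega|\nabla W|^2+|\nabla W'|^2\dd y\Big).
\end{equation}
\end{lem}

\begin{proof}
Below, $o(1)$ denotes a quantity that can be made arbitrarily small, for fixed $r$, by choosing first a dyadic $\Lambda$ large and then $M$ large.

\emph{Step 1: splitting the noise.} Let $\Theta(y)=L^{-1/2}\ell\,\zeta(x_*+\ell y)$. Rescaling $\cJ_M$, we see that $U$ minimizes
\begin{equation}\label{resc}
\int\frac12|\nabla U|^2+\beta\Theta F(U)+\frac{c-1}{2L}\beta^2f(U)^2+\ell^2U^2+\nu U^3\dd y .
\end{equation}
Let $M'=\min\{M,\Lambda\mu\}$ and $\zeta'=\zeta-P_{\leq M'}\xi$. Then $\Theta=\varphi+\Delta X_0$, where
\[
\varphi(y)=L^{-\frac12}\ell\,(P_{\leq M'}\xi)(x_*+\ell y),\qquad X_0(y)=L^{-\frac12}\ell^{-1}(\Delta^{-1}\zeta')(x_*+\ell y).
\]
This rescaling preserves $L^2$ norms, and $\ell\leq1/\mu$. So \eqref{ext} gives $\|\varphi\|_{L^2(\D_r)}\leq2.01$. Let $c'$ be the value of $\E|\nabla\Delta^{-1}\zeta'|^2$ computed with $M$ and $M'$ held fixed. Then $c'=\frac1{2\pi}\log(M/M')+O(1)$, and hence
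\begin{equation}\label{gamma}
\frac{c-1-c'}L=\frac{\log M'+O(1)}{2\pi L}=\frac1{2\pi}+o(1).
\end{equation}
If $M'=M$, then $X_0=0$ and $c'=0$. Otherwise $\mu=1/\ell$, and $X_0=L^{-1/2}\sum_{\Lambda<K\leq M/\mu}\Delta^{-1}\xi^*_K$. In both cases \eqref{ext} gives
\begin{equation}\label{X0}
\|X_0\|_{\cC^{3/4}}+\big\||\nabla X_0|^2-c'/L\big\|_{\cC^{-1/4}}\lsm\Lambda^{-\frac18}=o(1).
\end{equation}
Put $X=\beta X_0$, so that $\|X\|_{C^{1/2}(\D_{2r})}=o(1)$. Define $\cZ_1,\cZ_2$ by
\[
\beta\Delta X_0=\Delta X+\cZ_1,\qquad\frac{c-1}L\beta^2=|\nabla X|^2+\frac{\beta_0^2}{2\pi}+\cZ_2 .
\]
Explicitly, $\cZ_1=-2\nabla\beta\cdot\nabla X_0-X_0\Delta\beta$ and
\[
\cZ_2=-\beta^2\Big(|\nabla X_0|^2-\frac{c'}L\Big)-2\beta X_0\nabla\beta\cdot\nabla X_0-X_0^2|\nabla\beta|^2+\frac{c-1-c'}L\beta^2-\frac{\beta_0^2}{2\pi}.
\]
Multiplication by a $C^{1/2}$ function is bounded for the norm $[\,\cdot\,]_1$. So \eqref{gamma}, \eqref{X0} and \eqref{pair} give
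\begin{equation}\label{Zi}
\Big|\int\cZ_iG\dd y\Big|\leq o(1)[G]_1\qquad\text{if }\supp G\subset\overline{\D_r},\quad i=1,2 .
\end{equation}
Up to the term $\operatorname{div}(F(U)\nabla X)$, the integrand in \eqref{resc} equals
\begin{equation}\label{resc2}
\frac12|\nabla U-f(U)\nabla X|^2+(\beta\varphi+\cZ_1)F(U)+\Big(\frac{\beta_0^2}{4\pi}+\frac{\cZ_2}2\Big)f(U)^2+\ell^2U^2+\nu U^3 .
\end{equation}
The divergence term does not affect comparison with compactly supported perturbations.

\emph{Step 2: changing the unknown.} Let
\[
\Phi(z,w)=w\big(1-(n-1)zw^{n-1}\big)^{-\frac1{n-1}}
\]
be the flow of $f$, so that $\partial_z\Phi=f(\Phi)$ and $\Phi(0,w)=w$. It is smooth for $0\leq w\leq3$ and small $|z|$. Define $W=\Phi(-X,U)$ on $\D_{2r}$. Then $U=\Phi(X,W)=W+o(1)$, so $0\leq W\leq3$ and $W(0)\geq\frac12$. Moreover,
\[
\nabla U-f(U)\nabla X=\partial_w\Phi(X,W)\nabla W=(1+o(1))\nabla W .
\]
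Given $W'$, let $U'=\Phi(X,W')$ on $\D_{2r}$ and $U'=U$ elsewhere. The same relations hold between $U'$ and $W'$, and $U'=U$ outside $\Omega$. By minimality, the integral of \eqref{resc2} over $\Omega$ is no larger for $U$ than for $U'$. Apart from the terms with $\cZ_1$ and $\cZ_2$, the expression \eqref{resc2} differs from $e(W)$ by at most $o(1)(1+|\varphi|+|\nabla W|^2)$. Since $\int_\D(1+|\varphi|)\leq C_r|\D|^{1/2}$, these errors are allowed in \eqref{am}.

\emph{Step 3: the distributional terms.} It remains to bound $\int\cZ_iG$, where
\[
G(y)=\mathcal G(X(y),y),\qquad\mathcal G(z,y)=H(z,W(y))-H(z,W'(y)),
\]
and $H$ is $F\circ\Phi$ or $f^2\circ\Phi$. Uniformly for small $|z|$,
\[
|\mathcal G|+|\partial_z\mathcal G|\lsm\mathbf 1_\Omega,\qquad|\nabla_y\mathcal G|\lsm\mathbf 1_\Omega\,(|\nabla W|+|\nabla W'|)\quad\text{a.e.}
\]
To estimate an increment of $G$, change the two arguments of $\mathcal G$ one at a time, and use the $C^{1/2}$ bound for $X$. This gives
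\[
[G]_1\lsm|\D|+\int_\Omega|\nabla W|+|\nabla W'|\dd y\lsm|\D|+\int_\Omega|\nabla W|^2+|\nabla W'|^2\dd y .
\]
Together with \eqref{Zi}, this proves \eqref{am}.
\end{proof}

\subsection{Removing the peak}

\begin{proof}[Proof of Proposition \ref{prop-sup}]
We continue the argument by contradiction. Let $j$ be a large integer, and let $r_i=2e^{ij}$ for $0\leq i\leq j$. Apply Lemma \ref{lem-am} with $r=r_j$ and $\sigma=1/(jr)$. In this proof $C$ depends only on $n$.

\emph{Step 1: $W$ is small on average.} Since $\int_{\D_r}\varphi^2\leq5$, there is $i<j$ such that
\begin{equation}\label{pig}
\int_{\D_{r_{i+1}}\setminus\D_{r_i}}\varphi^2\dd y\leq\frac5j .
\end{equation}
Let $\theta=0$ on $\D_{r_i}$, let $\theta=\frac3j\log(|y|/r_i)$ on this annulus, and let $\theta=3$ outside $\D_{r_{i+1}}$. Then $\int|\nabla\theta|^2=18\pi/j$. Take $W'=\min\{W,\theta\}$, so that $\Omega=\{W>\theta\}\subset\D_{r_{i+1}}$, and define $a,p\geq0$ by
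\[
a^2=\int_\Omega|\nabla W|^2\dd y,\qquad p^2=\beta_0^2\int_\Omega\big(W^{2n}-\theta^{2n}\big)\dd y .
\]
By \eqref{am},
\begin{equation}\label{cmp}
\frac{a^2}2+\frac{p^2}{4\pi}+\nu\int_{\D_2}W^3\dd y\leq\beta_0\int_\Omega|\varphi|\big(F(W)-F(\theta)\big)\dd y+\frac Cj+\sigma a^2 .
\end{equation}
The function $w=(W-\theta)_+$, extended by zero, belongs to $H^1(\R^2)$ and equals $W$ on $\D_{r_i}$. It satisfies $\|\nabla w\|_{L^2}\leq a+Cj^{-1/2}$. Also $\beta_0\|f(w)\|_{L^2}\leq p$, because $(W-\theta)^{2n}\leq W^{2n}-\theta^{2n}$ on $\Omega$. By Lemma \ref{lem-GN}, the disc $\D_{r_i}$ contributes to the integral on the right of \eqref{cmp} at most
\[
2.01\,\beta_0\|F(w)\|_{L^2}\leq2.01\sqrt{\frac7{64\pi}}\,\big(a+Cj^{-\frac12}\big)p\leq0.95\Big(\frac{a^2}2+\frac{p^2}{4\pi}\Big)+Cj^{-\frac12}p .
\]
Here we used $\frac{ap}{\sqrt{2\pi}}\leq\frac{a^2}2+\frac{p^2}{4\pi}$ and $1.005\sqrt{7/8}<0.95$. For $0\leq\theta\leq W\leq3$ we have
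\[
\big(F(W)-F(\theta)\big)^2\leq W^{2n}(W-\theta)^2\leq9\big(W^{2n}-\theta^{2n}\big).
\]
So by \eqref{pig}, the annulus contributes at most $Cj^{-1/2}p$. For large $j$, \eqref{cmp} now gives $a^2+p^2+\nu\int_{\D_2}W^3\leq C/j$. Recall that $\theta=0$ on $\D_2$ and that $W\leq3$. Using \eqref{betanu}, we conclude that
\begin{equation}\label{small}
\int_{\D_2}|\nabla W|^2+W^{2n}\dd y\leq\frac Cj .
\end{equation}

\emph{Step 2: $W$ is H\"older continuous.} For $y_0\in\D_1$ and $0<t\leq1$, let $I(t)=\int_{y_0+\D_t}|\nabla W|^2$. Let $t\leq\frac12$, and let $\overline W$ be the mean of $W$ over $\{t<|y-y_0|<2t\}$. Choose $0\leq\psi\leq1$ supported in $y_0+\D_{2t}$, equal to $1$ on $y_0+\D_t$, with $|\nabla\psi|\leq2/t$. Apply \eqref{am} to $W'=W+\psi(\overline W-W)$. The terms without gradients contribute $O(t)$, and $\sigma\leq\frac16$. By Poincar\'e's inequality on the annulus,
\[
I(t)\leq2\int_{y_0+\D_{2t}}|\nabla W'|^2\dd y+Ct\leq C\big(I(2t)-I(t)\big)+Ct .
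\]
Thus $I(t)\leq\frac C{C+1}I(2t)+t$. Since $I(1)\leq C$ by \eqref{small}, iteration gives $I(t)\leq Ct^{2\alpha}$ for some $\alpha=\alpha(n)>0$. By Morrey's Dirichlet growth theorem (see \cite{Gia}, also for this hole-filling argument), $\|W\|_{C^\alpha(\D_{1/2})}\leq C$.

As $W(0)\geq\frac12$, it follows that $W\geq\frac14$ on a disc whose radius depends only on $n$. This contradicts \eqref{small} when $j$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-coer}]
By Proposition \ref{prop-sup}, $Q(u^M)\leq C$. Hence \eqref{low} gives
\[
\inf\cJ_M=\cJ_M(u^M)\geq E(u^M)+\|u^M\|_{L^2}^2-Q(u^M)\geq-C .
\]
Consequently, for every $u\in H^1$,
\[
Q(u)\leq2E(u)+3\int\big(|u|^2+|u|^3\big)\dd x+C .
\]
Let $\|u\|_{L^2}\leq R$, and allow the constants to depend on $R$. We may assume that $E(u)\leq\|u\|_{H^{s_0}}$. By Sobolev's inequality and interpolation, $\int|u|^3\leq C\|u\|_{H^{s_0}}^{1/s_0}$. Thus $Q(u)\leq C(1+\|u\|_{H^{s_0}})^{9/8}$. Using \eqref{low} again,
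\[
E(u)\geq c_0\|u\|_{H^{s_0}}^2-C\big(1+\|u\|_{H^{s_0}}\big)^{\frac54}\geq\|u\|_{H^{s_0}}-C .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-global}

We keep the notation of Section \ref{sec-coer}, fix $\delta=\delta(k)$, and fix a realization for which \eqref{Zbd} and Theorem \ref{thm-coer} hold. For fixed $M$, the coefficients of \eqref{eqXi} are smooth and compactly supported, and
\[
E(u)\geq\frac12\|\nabla u\|_{L^2}^2-C_M\|u\|_{L^2}^2 .
\]
By the classical theory \cite{Caz}, solutions with $H^1$ data are global and conserve mass and energy. They coincide with the solutions of Proposition \ref{prop-local}, by uniqueness. By \eqref{lip} and density, all $H^{s_0}$ solutions conserve mass.

\subsection{A priori bound}
The energy of a fixed initial datum, even a smooth one, is in general unbounded as $M\to\infty$. We therefore compare the solution with nearby solutions whose energy is bounded uniformly in $M$.

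\begin{prop}\label{prop-global}
There is $s_k\in(s_0,1)$, depending only on $k$, with the following property. Let $s_k<s<1$ and $R_0,T>0$. For $\|u_0\|_{H^s}\leq R_0$ and all large $M$, the solution of \eqref{eqXi} with $\Xi=\Xi_{1/M}$ exists on $[-T,T]$. It is bounded there in $H^{s_0}$, uniformly in $u_0$ and $M$.
\end{prop}

\begin{proof}
By time reversal it suffices to treat $t\geq0$. By \eqref{Gam} and \eqref{Zbd}, $\|u_0^\sharp\|_{H^s}\leq C$. For a large dyadic $\Lambda$, put
\[
G(t)=e^{it\Delta}(1-P_{\leq\Lambda})u_0^\sharp,\qquad\mathsf e(t)=\cE\big(u^\sharp(t)-G(t),u(t)\big),\qquad R=\Lambda^{3(1-s)},\qquad\gamma=\Lambda^{s_0-s}.
\]
Then $\|G(t)\|_{H^{s_0}}\lsm\gamma$ and $|\mathsf e(0)|\lsm\Lambda^{2(1-s)}$. By Proposition \ref{prop-local}, $u^\sharp-G$ is continuous in $H^1$, so $\mathsf e$ is well defined. Suppose that, at some time $t_0$,
\begin{equation}\label{ind}
\|u(t_0)\|_{H^{s_0}}\leq R,\qquad\mathsf e(t_0)\leq\mathsf e(0)+1 .
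\end{equation}
This holds at $t_0=0$ for large $\Lambda$. By \eqref{calE}, it implies $\|u^\sharp(t_0)-G(t_0)\|_{H^1}\lsm_R1$.

By \eqref{Gam}, we can choose $N_1\lsm_R1$ so that $\Gamma_{>N_1}$ has Lipschitz constant at most $\frac12$ on the ball of radius $R+1$ in $H^{s_0}$. The equation
\[
\tilde u_0=u(t_0)-G(t_0)+\Gamma_{>N_1}(\tilde u_0)-\Gamma_{>N_1}(u(t_0))
\]
then has a solution with $\|\tilde u_0-u(t_0)\|_{H^{s_0}}\leq2\|G(t_0)\|_{H^{s_0}}\leq1$. It satisfies
\[
\tilde u_0^\sharp-\big(u^\sharp(t_0)-G(t_0)\big)=\Gamma_{\leq N_1}(u(t_0))-\Gamma_{\leq N_1}(\tilde u_0),
\]
and the right side has $H^1$ norm $\lsm_R\gamma$. For fixed $M$ the sum defining $\Gamma$ is finite, so $\tilde u_0\in H^1$. Let $\tilde u$ be the solution with $\tilde u(t_0)=\tilde u_0$. Since $G$ solves the free equation, \eqref{lip} gives
\begin{equation}\label{close}
\|\tilde u(t)-u(t)\|_{H^{s_0}}+\big\|\tilde u^\sharp(t)-\big(u^\sharp(t)-G(t)\big)\big\|_{H^1}\lsm_R\gamma,\qquad t_0\leq t\leq t_0+T_{R+1}.
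\end{equation}
On this interval, $\|u\|_{H^{s_0}}+\|u^\sharp-G\|_{H^1}\lsm_R1$. The quantity $\cE(\tilde u^\sharp,\tilde u)=E(\tilde u)$ is conserved. Hence the Lipschitz bound for $\cE$ yields
\begin{equation}\label{incr}
|\mathsf e(t)-E(\tilde u_0)|+|\mathsf e(t)-\mathsf e(t_0)|\lsm_R\gamma .
\end{equation}

The number of steps needed to reach time $T$ is $\lsm_R1+T$. So the errors in \eqref{close} and \eqref{incr}, summed over all the steps, are at most
\[
C(1+T)R^{C_*}\gamma=C(1+T)\Lambda^{3C_*(1-s)-(s-s_0)},
\]
where $C_*$ depends only on $k$. Define $s_k$ by $3C_*(1-s_k)=s_k-s_0$. For $s>s_k$ and large $\Lambda$, the total error is at most $1$. Thus the second inequality in \eqref{ind} persists at every step. Moreover, $\|\tilde u(t)\|_{L^2}\leq R_0+1$, so Theorem \ref{thm-coer} gives
\[
\|u(t)\|_{H^{s_0}}\leq\|\tilde u(t)\|_{H^{s_0}}+1\leq E(\tilde u_0)+C\leq C\Lambda^{2(1-s)}\leq R
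\]
for large $\Lambda$. The first inequality in \eqref{ind} therefore persists as well. The choice of $\Lambda$ is independent of $M$ and $u_0$, and the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of global well-posedness]
Fix $s_k<s<1$, $R_0,T>0$ and $0<\alpha<\min\{\kappa,1-s\}$. Let $u$ be the solution of Proposition \ref{prop-global}. Let $\Xi'$ be smooth, let $\|u_0'\|_{H^s}\leq R_0$, and put
\[
d=\|u_0-u_0'\|_{H^s}+d_\alpha(\Xi_{1/M},\Xi').
\]
By the a priori bound, $[-T,T]$ is covered by a number of intervals of Proposition \ref{prop-local} that is independent of $M$ and $u_0$. Iterate \eqref{lip} over these intervals. If $d$ is below a positive threshold, which is also independent of $M$ and $u_0$, then the solution $u'$ associated with $(u_0',\Xi')$ exists on $[-T,T]$. Furthermore, $r(t)=u^\sharp(t)-e^{it\Delta}u_0^\sharp$ is bounded in $H^1$ on $[-T,T]$, and
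\[
\|u-u'\|_{L^\infty_tH^{s_0}}+\|r-r'\|_{L^\infty_tH^1}\leq Cd .
\]
We have the identity
\begin{equation}\label{rep}
u(t)=\Gamma(u(t))+e^{it\Delta}\big(u_0-\Gamma(u_0)\big)+r(t).
\end{equation}
Together with \eqref{Gam}, it shows that $u$ and $u'$ are bounded in $C([-T,T];H^s)$, and that
\begin{equation}\label{stab}
\|u-u'\|_{C([-T,T];H^s)}\leq Cd .
\end{equation}

Since $d_\alpha(\Xi_{1/M},\Xi_0)\to0$, it follows from \eqref{stab} that the solutions associated with $\Xi_{1/M}$ converge in $C([-T,T];H^s)$, uniformly for $\|u_0\|_{H^s}\leq R_0$. Call the limit $S(t)u_0$. The group property and the conservation of mass pass to the limit. So does \eqref{stab}, which gives the Lipschitz bound on the convex set $\{\|u_0\|_{H^s}\leq R_0\}$.

Now let $m$ be arbitrary. Take $\Xi'=\Xi_\eps$ and $u_0'=u_0$ in \eqref{stab}, and let $M\to\infty$. We find that the left side of \eqref{conv} is at most $Cd_\alpha(\Xi_\eps,\Xi_0)$, whenever this distance is below an almost surely positive threshold. Here $C$ is almost surely finite, and neither $C$ nor the threshold depends on $\eps$. By \eqref{Xiconv}, this proves \eqref{conv} and part (1).
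\end{proof}

\begin{proof}[\bf Proof of the failure of $H^1$ regularity]
Let $u(t)=S(t)u_0$, and let $Y_K$, $\Gamma$ and $\cB$ be those of $\Xi_0$. The identity \eqref{rep} passes to the limit, with $r\in C(\R;H^1)$. Since $u_0^\sharp\in H^{1/2}$, local smoothing shows that $e^{it\Delta}u_0^\sharp\in H^1_{\rm loc}$ for almost every $t$. Fix such a $t$, suppose that $u(t)\in H^1$, and put $a=\chi f(u(t))$. By \eqref{rep} and \eqref{Bbd}, the compactly supported distribution
\[
\mathcal D=\sum_Ka\nabla Y_K=\nabla\Gamma(u(t))-\cB(u(t))
\]
belongs to $L^2$.

Almost surely $\cQ^2_{1/4,1}(\xi)<\infty$, so $\sum_K\|\cW_{K,N}\|_{\cC^{-1/4}}\to0$ as $N\to\infty$. Let $\psi$ be a Schwartz function with compactly supported Fourier transform. Since $|\nabla Y_N|^2=\cW_{N,N}+O(1)$, the functions $\psi\nabla Y_N$ are bounded in $L^2$. Their Fourier supports go to infinity, so they tend weakly to zero. On the other hand, $\sum_K\E[\nabla Y_K\cdot\nabla Y_N]=\frac{\log2}{2\pi}$ for $N\geq4$. By \eqref{pair},
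\[
0=\lim_{N\to\infty}\int\mathcal D\cdot\psi\nabla Y_N\dd x=\frac{\log2}{2\pi}\int a\psi\dd x+\lim_{N\to\infty}\sum_K\int a\psi\,\cW_{K,N}\dd x=\frac{\log2}{2\pi}\int a\psi\dd x .
\]
Such functions $\psi$ are dense in $L^2$. Hence $a=0$, that is, $\chi u(t)=0$. The last assertion of part (2) follows from the continuity of $t\mapsto u(t)$ in $L^2$.
\end{proof}

\end{document}
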